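\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\TC}{T\mathcal C}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title[Variation of Newton--Okounkov bodies]{Variation of Newton--Okounkov bodies on spaces of higher rank valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
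Amini and Iriarte conjectured that the Newton--Okounkov body of a big line bundle varies continuously on their \emph{higher rank skeleta}, for the tropical topology. We prove this conjecture in every characteristic, and extend it to all graded linear series.

For big line bundles we obtain a \emph{Lipschitz estimate}: two bodies differ by at most a constant times the distance between the weights plus the inverse height of the simplest wall separating them. We show that this order of decay is optimal.

Finally, we determine the \emph{locus of continuity} in the space of all valuations of bounded rank. The variation is continuous at a valuation exactly when its body has the dimension of the variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper studies how a Newton--Okounkov body depends on the valuation used to construct it. We work in the framework of Amini and Iriarte~\cite{AI}, who introduced skeleta for spaces of higher rank valuations and conjectured that the bodies vary continuously along them. We prove the conjecture, find the optimal modulus of continuity, and identify the points at which continuity persists in the whole space of valuations.

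We fix an algebraically closed field $\kappa$ of arbitrary characteristic, and a normal projective variety $X$ over $\kappa$ of dimension $d\geq1$, with function field $K$.

\subsection{Higher rank skeleta}
Let $\preceq$ be the lexicographic order on $\R^k$. The space $X^{\bir,k}$ consists of the valuations $\nu\colon K^*\to(\R^k,\preceq)$ which are trivial on $\kappa$. Its topology is that of pointwise convergence, for the Euclidean topology of $\R^k$.

Let $Y$ be a smooth variety with function field $K$, and let $D$ be a simple normal crossing (SNC) divisor on $Y$. A cone $\sigma$ of the dual cone complex $\Sigma(D)$ corresponds to a stratum, locally cut out by equations $z_i$, $i\in I_\sigma$, of components of $D$. Each choice of values $\nu(z_i)\succeq0$ in $\R^k$ defines a quasi-monomial valuation $\nu$. The duality theorem of~\cite{AI} identifies these valuations with the points of the tangent cone bundle $\TC^{k-1}\sigma$. The union over all cones is the \emph{skeleton}
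\[
\TC^{k-1}\Sigma(D)\subseteq X^{\bir,k},
\]
and its induced topology is the \emph{tropical topology}. The limit formula of~\cite{AI} recovers $X^{\bir,k}$ as a projective limit of skeleta.

\subsection{The continuity theorem}
A \emph{graded linear series} in $K$ is a family of $\kappa$-subspaces $V_m\subset K$, $m\ge1$, not all zero, such that $V_mV_n\subseteq V_{m+n}$ and $V_m\subseteq W^m$ for some finite dimensional subspace $W\subset K$. Any graded subalgebra of the section ring of a Cartier divisor on a projective model of $K$ is of this kind, if it is nonzero in some positive degree. (Bound the divisor by an ample one whose section ring is generated in degree one.) The \emph{Newton--Okounkov body} of $V_\bullet$ at $\nu$ is the closed convex set
\[
\Delta_\nu=\overline{\bigl\{\nu(f)/m \bigm| m\geq1,\ f\in V_m\setminus\{0\}\bigr\}}\subseteq\R^k .
\]
We compare such sets using the Hausdorff distance $\dH$.

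\begin{thm}[Continuity theorem]\label{thm:cont}
For every graded linear series in $K$, every pair $(Y,D)$ as above and every $k\geq1$, the bodies $\Delta_\nu$ with $\nu\in\TC^{k-1}\Sigma(D)$ are compact, and the map $\nu\mapsto\Delta_\nu$ is continuous for the tropical topology.
\end{thm}

The case of the complete series of a big line bundle, with $k=d$, proves Conjectures~1.7 and~10.1 of~\cite{AI}.

\subsection{Optimal estimates}
A valuation $\nu\in\TC^{k-1}\sigma$ is determined by the linear map $\alpha_\nu\colon\R^{I_\sigma}\to\R^k$ which sends $e_i$ to $\nu(z_i)$. For $\nu,\nu'\in\TC^{k-1}\sigma$, we write $\|\nu\|$ and $\|\nu-\nu'\|$ for the operator norms of $\alpha_\nu$ and $\alpha_\nu-\alpha_{\nu'}$. We also set
\[
R(\nu,\nu')=\inf\bigl\{|\gamma| \bigm| \gamma\in\Z^{I_\sigma},\ \alpha_\nu(\gamma)\succ0\succ\alpha_{\nu'}(\gamma)\bigr\}\in[1,\infty].
\]
This is the height of the simplest rational wall which strictly separates $\nu$ from $\nu'$.

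\begin{thm}[Lipschitz estimate]\label{thm:lip}
Let $E$ be a big Cartier divisor on $X$, and consider the series $H_m=H^0(X,mE)\subset K$. There are constants $C$ and $m_0$, depending only on $X,E,Y,D$, such that the following hold for every $k$.
\begin{enumerate}
\item For all $\nu\in\TC^{k-1}\Sigma(D)$ and all $m>m_0$,
\[
\dH\Bigl(\Delta_\nu,\ \tfrac1m\,\nu\bigl(H_m\setminus\{0\}\bigr)\Bigr)\leq \frac{C\,\|\nu\|}{m}.
\]
\item For every cone $\sigma$ and all $\nu,\nu'\in\TC^{k-1}\sigma$,
\[
\dH(\Delta_\nu,\Delta_{\nu'})\leq C\Bigl(\|\nu-\nu'\|+\frac{\|\nu\|}{R(\nu,\nu')}\Bigr).
\]
\end{enumerate}
In general neither $1/m$ nor $1/R$ can be replaced by a function of smaller order. This is so already for $k=d=2$, in every characteristic.
\end{thm}

The quantity $\|\nu-\nu'\|+1/R(\nu,\nu')$ tends to zero exactly when $\nu'$ tends to $\nu$ in the tropical topology (Remark~\ref{rem:topology}). Theorem~\ref{thm:joint} gives a version of (2) in which the class of $E$ also moves in the big cone.

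\subsection{The locus of continuity}
It is natural to ask whether continuity survives the passage from the skeleta to their limit $X^{\bir,k}$. Bodies may now be unbounded, so we allow $\dH$ to take the value $\infty$.

\begin{thm}[Locus of continuity]\label{thm:locus}
Consider the complete series of a big Cartier divisor on $X$. For $\nu\in X^{\bir,k}$, the following are equivalent.
\begin{enumerate}
\item The body $\Delta_\nu$ has dimension $d$.
\item There are a neighborhood $U$ of $\nu$, an alteration $Y\to X$ with $Y$ smooth and projective, and an SNC divisor $D$ on $Y$, such that every extension to $K(Y)$ of a valuation in $U$ belongs to $\TC^{k-1}\Sigma(D)$.
\item The map $\nu'\mapsto\Delta_{\nu'}$ on $X^{\bir,k}$ is continuous at $\nu$.
\item The bodies $\Delta_{\nu'}$ are uniformly bounded for $\nu'$ in a neighborhood of $\nu$.
\end{enumerate}
These valuations form an open set, which is dense if $k\geq d$ and empty if $k<d$. In characteristic zero, the morphism in \emph{(2)} can be taken birational.
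\end{thm}

In characteristic zero, this also sharpens the limit formula. The space $X^{\bir,k}$ coincides with a single skeleton near $\nu$ if and only if $\dim\Delta_\nu=d$.

\subsection{Related work}
Amini and Iriarte note that their conjecture holds on cones with finitely generated semigroups, and give a heuristic argument in general~\cite[\S\S1.8, 10]{AI}. Explicit variations and their jumps were studied on $\PP^2$ in~\cite{CFKLRS}, and for adjacent prime cones by Escobar and Harada~\cite{EH}. Ito~\cite{Ito} describes families of polygons attached to nodal curves. Peng~\cite[Appendix~A]{Peng} studies the variation with the weight vector on a fixed stratum, for a big line bundle over $\mathbb C$. This is the closest earlier work, and we claim no priority for qualitative continuity statements within that setting.

In rank one, Lipschitz bounds on dual complexes are due to Boucksom, Favre and Jonsson~\cite{BFJ}, and uniform Fujita approximations to Blum and Jonsson~\cite{BJ}. Jin, Rubinstein and Tian~\cite{JRT} approximate the maximum of the first coordinate on an Okounkov body with error $O(m^{-1/d})$. Peng~\cite{Peng} obtains the error $O(1/m)$ for maximal vanishing orders. Theorem~\ref{thm:lip}(1) controls the entire body, uniformly on the skeleton and in all characteristics.

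Several of our tools come from elsewhere. The compact space of orders is Sikora's, and Theorem~\ref{thm:finite} is modeled on his construction of universal Gr\"obner bases~\cite{Sik}. The volume formula and the structure of semigroups are due to Kaveh and Khovanskii~\cite{KK,Kho}. Lemma~\ref{lem:lattice} rests on the compatibility of the Frobenius trace with leading terms, an idea exploited by Knutson~\cite{Knu}.

\subsection{Organization of the paper}
Section~\ref{sec:orders} reduces the study of skeleta to that of monomial orders. Sections~\ref{sec:cont}, \ref{sec:effective} and~\ref{sec:locus} prove Theorems~\ref{thm:cont}, \ref{thm:lip} and~\ref{thm:locus}, respectively.

\subsection*{Basic notations}
We write $|\cdot|$ for the supremum norm on $\R^n$, and use it to define $\dH$ and operator norms. The standard basis is $e_1,\dots,e_n$. For a divisor $G$ on $X$, the space $H^0(G)\subset K$ consists of $0$ and the functions $f$ with $\operatorname{div}(f)+G\geq0$.

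\section{Monomial orders}\label{sec:orders}

In this section we write each body $\Delta_\nu$ as a linear image of a body attached to a monomial order, and bound the latter uniformly.

\subsection{Charts and weights}
A \emph{chart} is a closed point $y\in Y$ together with a regular system of parameters $z=(z_1,\dots,z_d)$ at $y$. A nonzero $f\in\sO_{Y,y}\subset\kappa[[z]]$ has a support $\supp f\subseteq\Z_{\ge0}^d$, which has finitely many coordinatewise minimal elements.

A \emph{weight} is a linear map $\alpha\colon\R^d\to\R^k$ with $\alpha(e_i)\succeq0$ for all $i$. It defines a valuation of $K$ by
\[
\nu_\alpha(f)=\min_{\preceq}\{\alpha(\beta)\mid\beta\in\supp f\},\qquad f\in\sO_{Y,y}\setminus\{0\}.
\]

For each cone $\sigma$ of $\Sigma(D)$, we fix a chart at a point $y_\sigma$ of its stratum, whose parameters include the $z_i$, $i\in I_\sigma$. Every $\nu\in\TC^{k-1}\sigma$ is then equal to $\nu_\alpha$, where $\alpha$ is the extension of $\alpha_\nu$ by zero on the other basis vectors; see~\cite[\S\S3.2, 4.2]{AI}. Extension by zero does not change $\|\nu\|$, $\|\nu-\nu'\|$ or $R(\nu,\nu')$. There are finitely many cones, so uniform estimates can be proved one chart at a time.

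\subsection{The space of orders}
\begin{defn}
A \emph{monomial order} is a subset $P\subset\Z^d$ which is closed under addition, contains $e_1,\dots,e_d$, and satisfies $\Z^d=P\sqcup\{0\}\sqcup(-P)$. We order $\Z^d$ by declaring $\beta$ smaller than $\beta'$ when $\beta'-\beta\in P$. For two monomial orders, we set
\[
R(P,Q)=\inf\{|\gamma|\mid\gamma\in P\setminus Q\}.
\]
\end{defn}

The function $1/R$ is an ultrametric. It makes the set of monomial orders compact, since this set is closed in the product $\{0,1\}^{\Z^d}$.

Fix a chart. Taking the least element of $\supp f$ for the order $P$ defines a valuation $v_P\colon K^*\to\Z^d$ with residue field $\kappa$. In particular, every finite dimensional subspace $W\subset K$ has a basis with distinct values, and $v_P(W\setminus\{0\})$ has exactly $\dim W$ elements.

We say that $P$ \emph{refines} a weight $\alpha$ if $P$ contains every $\gamma\in\Z^d$ with $\alpha(\gamma)\succ0$. In that case $\nu_\alpha=\alpha\circ v_P$. Every weight has a refinement, obtained by breaking ties with the lexicographic order of $\Z^d$.

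\subsection{Linear growth}
\begin{lem}\label{lem:growth}
Let $W\subset K$ be a finite dimensional subspace. There is an integer $N\ge1$ such that, for all $m\geq1$, all nonzero $f\in W^m$ and all monomial orders $P,Q$,
\begin{enumerate}
\item $|v_P(f)|\leq Nm$, and
\item $v_P(f)=v_Q(f)$ if $R(P,Q)>Nm$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $W$ contains $1,z_1,\dots,z_d$.

(1) Since $K$ has transcendence degree $d$, there is a constant $c$ with $\dim W^n\leq cn^d$ for all $n\geq1$. Take $N\ge c(d+1)^d$. The $(N+1)(Nm+1)^d$ products
\[
z^\beta f^i,\qquad \beta\in\{0,\dots,Nm\}^d,\quad 0\leq i\leq N,
\]
belong to $W^{(d+1)Nm}$, so they are linearly dependent. We get a nontrivial relation $\sum_i a_i(z)f^i=0$, where the polynomials $a_i$ have degree at most $Nm$ in each variable. Two of its nonzero terms must have the same value. Hence $(i-j)v_P(f)=v_P(a_j)-v_P(a_i)$ for some $i\neq j$, and the right hand side has norm at most $Nm$.

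(2) Choose a nonzero $t$ with $tW\subset\sO_{Y,y}$, and take $N$ as in (1) for the space $W+tW$. Let $g$ be either $t$ or $t^mf$. As $g$ is regular at $y$, both $v_P(g)$ and $v_Q(g)$ lie in $\supp g\cap[0,Nm]^d$. If they were different, then $v_Q(g)-v_P(g)$ would be an element of $P\setminus Q$ of norm at most $Nm$. So $v_P$ and $v_Q$ agree on $t$ and on $t^mf$, and therefore on $f$.
\end{proof}

Given a graded linear series, let $\Delta_P\subset\R^d$ be the closure of the set of points $v_P(f)/m$ with $f\in V_m\setminus\{0\}$. It is convex, and the lemma shows that $\Delta_P\subseteq[-N,N]^d$ with $N$ independent of $P$. It follows that
\begin{equation}\label{eq:image}
\Delta_{\nu_\alpha}=\alpha(\Delta_P)\qquad\text{whenever $P$ refines $\alpha$.}
\end{equation}
In particular, the bodies attached to points of a skeleton are compact.

\section{Continuity on skeleta}\label{sec:cont}

We show here that a single finite set of functions approximates all the bodies on a skeleton.

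\subsection{The finite approximation theorem}
\begin{thm}\label{thm:finite}
Let $V_\bullet$ be a graded linear series and let $\eps>0$. There are finitely many nonzero elements $f_j\in V_{m_j}$ such that, for all $k$ and all $\nu\in\TC^{k-1}\Sigma(D)$,
\[
\dH\bigl(\Delta_\nu,\ \conv\{\nu(f_j)/m_j\}_j\bigr)\leq\eps\,\|\nu\|.
\]
\end{thm}

We use the volume formula in the following form. Fix a chart. Let $G_P\subseteq\Z\times\Z^d$ be the group generated by the pairs $(m,v_P(f))$ with $f\in V_m\setminus\{0\}$, and set $\Lambda_P=\{\beta\mid(0,\beta)\in G_P\}$. This is a lattice in the direction space of the affine span of $\Delta_P$. Let $\vol_P$ be the Lebesgue measure on this affine span for which $\Lambda_P$ has covolume one, and let $q=\dim\Delta_P$. Since $\Delta_P$ is bounded and $v_P$ takes $\dim V_m$ values on $V_m\setminus\{0\}$, \cite[Corollary~1.16]{KK} gives
\begin{equation}\label{eq:volume}
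\vol_P(\Delta_P)=\lim_{m}\frac{\dim V_m}{m^q},
\end{equation}
where $m$ runs over the multiples of $\gcd\{n\mid V_n\neq0\}$. The left hand side is positive and finite. Thus \emph{both $q$ and $\vol_P(\Delta_P)$ are independent of $P$}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix a chart, a monomial order $P$, and $\eta\in(0,1)$. Choose finitely many nonzero $f_j\in V_{m_j}$ such that the pairs $(m_j,v_P(f_j))$ generate $G_P$, and such that the polytope $\Pi=\conv\{v_P(f_j)/m_j\}_j$ satisfies
\[
\vol_P(\Pi)\geq(1-\eta)\vol_P(\Delta_P).
\]
By Lemma~\ref{lem:growth}, every $Q$ in a neighborhood of $P$ satisfies $v_Q(f_j)=v_P(f_j)$ for all $j$. For such $Q$ we have $\Pi\subseteq\Delta_Q$ and $\Lambda_P\subseteq\Lambda_Q$. The sets $\Pi$, $\Delta_P$ and $\Delta_Q$ all have dimension $q$, so they have the same affine span. Passing to a finer lattice increases the normalized measure. Therefore
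\[
\vol_Q(\Pi)\geq\vol_P(\Pi)\geq(1-\eta)\vol_P(\Delta_P)=(1-\eta)\vol_Q(\Delta_Q).
\]

If $q=0$, then $\Pi=\Delta_Q$. Otherwise, let $u\in\Delta_Q$ and $\eta^{1/q}<t\leq1$. The subset $u+t(\Delta_Q-u)$ of $\Delta_Q$ has volume larger than $\eta\vol_Q(\Delta_Q)$, so it meets $\Pi$. Hence $\dH(\Delta_Q,\Pi)\leq2N\eta^{1/q}$, which is at most $\eps$ if $\eta$ is small enough.

By compactness, finitely many of these neighborhoods cover the space of orders. Take the union of the corresponding finite families, over all the neighborhoods and all the charts. Adding elements to a family can only improve the approximation. In each chart we thus have
\[
\dH\bigl(\Delta_Q,\ \conv\{v_Q(f_j)/m_j\}_j\bigr)\leq\eps\qquad\text{for all }Q.
\]
The theorem follows from~\eqref{eq:image}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cont}}
For any finite family, the map $\nu\mapsto\conv\{\nu(f_j)/m_j\}_j$ is continuous, by the definition of the topology. Moreover,
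\begin{equation}\label{eq:norm}
\|\nu\|\leq d\,\max_{z}|\nu(z)|,
\end{equation}
where $z$ runs over the finitely many parameters of the chosen charts. So $\|\nu\|$ is locally bounded on the skeleton. By Theorem~\ref{thm:finite}, the map $\nu\mapsto\Delta_\nu$ is a locally uniform limit of continuous maps, and is therefore continuous. \qed

\section{Effective estimates}\label{sec:effective}

The compactness argument above gives no rate. For complete series, we replace it by a construction of sections with prescribed values. We write $\Delta_P(E)$ for the body of the complete series of $E$.

\subsection{Interior lattice points}
Fix a chart $(y,z)$ on $Y$. Consider the rational form
\[
\omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d},
\]
and let $K_X$ be its Weil divisor on $X$.

\begin{lem}\label{lem:lattice}
Let $E$ be a big Cartier divisor on $X$ and let $P$ be a monomial order. Every $\gamma\in\Z^d$ in the interior of $\Delta_P(E)$ is the value under $v_P$ of an element of $H^0(K_X+E)$.
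\end{lem}

\begin{proof}
Write $v=v_P$. In characteristic zero we may assume that $X$ is smooth. Indeed, passing to a resolution does not change $H^0(mE)$, and can only shrink $H^0(K_X+E)$.

\smallskip\noindent\emph{Step 1: a section of high degree.}
Since $E$ is big, $H^0(mE)$ is nonzero for all large $m$, and each $z_i$ is a quotient of two elements of some $H^0(mE)$. We can thus choose finitely many nonzero $f_i\in H^0(m_iE)$ such that the vectors $(m_i,v(f_i))$ generate the group $\Z^{1+d}$ and span a cone containing $(1,\gamma)$ in its interior. Choose also a nonzero $h\in H^0(K_X+nE)$, for some $n\ge1$.

A finitely generated subsemigroup which generates $\Z^{1+d}$ as a group contains all the lattice points of some translate of its cone~\cite[\S3, Proposition~3]{Kho}. Hence, for every large integer $\ell$, there are integers $a_i\geq0$ with
\begin{equation}\label{eq:relation}
\ell\,(1,\gamma)=(n,v(h))+\sum_i a_i\,(m_i,v(f_i)).
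\end{equation}
The function $f=h\prod_i f_i^{a_i}$ lies in $H^0(K_X+\ell E)$ and has value $\ell\gamma$.

\smallskip\noindent\emph{Step 2: characteristic $p>0$.}
Take $\ell=p^e$. The monomials $z^\beta$ with $\beta\in\{0,\dots,\ell-1\}^d$ have distinct values modulo $\ell\Z^d$. They are therefore independent over the subfield $K^\ell$ of $\ell$-th powers, and form a basis because $[K:K^\ell]=\ell^d$. Write
\[
f=\sum_\beta \varphi_\beta^{\,\ell}\,z^\beta,\qquad\varphi_\beta\in K.
\]
The nonzero terms have distinct values modulo $\ell\Z^d$, and the least of these values is $v(f)=\ell\gamma$. This forces $\varphi_0\ne0$ and $v(\varphi_0)=\gamma$.

Let $\mathcal C$ be the Cartier operator on rational $d$-forms. It depends only on $K$, satisfies $\mathcal C(g^p\theta)=g\,\mathcal C(\theta)$, and preserves regularity at the smooth points of any model. Its expression in the coordinates $z$ gives $\mathcal C^e(f\omega)=\varphi_0\,\omega$; see~\cite[\S1.3]{BK}. Let $t$ be a local equation of $E$ at a smooth point of $X$. Then $t^\ell f\omega$ is regular at this point, and so is
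\[
\mathcal C^e(t^\ell f\omega)=t\varphi_0\,\omega .
\]
As $X$ is normal, we conclude that $\varphi_0\in H^0(K_X+E)$.

\smallskip\noindent\emph{Step 3: characteristic zero.}
Choose a basis $g_1,\dots,g_s$ of $H^0(K_X+E)$ with distinct values. Spread out $X$, $E$, a neighborhood of $y$ in $Y$, the chart, the birational map between $X$ and $Y$, and the functions $h,f_i,g_j$ over a finitely generated subring $S\subset\kappa$. Each of these functions is a quotient of two functions regular along the section $y$, and the latter have expansions in $S[[z]]$. After inverting their leading coefficients for $P$, the values of $h,f_i,g_j$ are the same in all fibers.

Localizing $S$ further, we can assume that the following hold in every geometric fiber. The variety $X$ is smooth, integral and birational to $Y$. The divisor $K_X$ specializes to the divisor of $\omega$. The chosen functions specialize to sections of the corresponding divisors. Finally, $\dim H^0(K_X+E)=s$.

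Take a geometric fiber over a closed point of $\operatorname{Spec}S$, of characteristic $p$. There, relation~\eqref{eq:relation} with $\ell=p^e$ large still produces a section $f$ of value $\ell\gamma$. By Step~2, $\gamma$ is the value of a section of $K_X+E$ on this fiber. The reductions of the $g_j$ have distinct values, so they form a basis of the space of such sections. Hence $\gamma=v(g_j)$ for some $j$.
\end{proof}

\begin{prop}\label{prop:uniform}
There is a Cartier divisor $B$ on $X$, depending only on the chart, such that for every big Cartier divisor $E$ and every monomial order $P$,
\[
\Delta_P(E)\subseteq v_P\bigl(H^0(E+B)\setminus\{0\}\bigr)+[-\tfrac12,\tfrac12]^d .
\]
\end{prop}

\begin{proof}
Choose an effective Cartier divisor $A$ with $z^\beta\in H^0(A)$ for all $\beta\in\{\pm1\}^d$, and a Cartier divisor $B\geq K_X+A$. Multiplying sections of $mE$ by $z^{m\beta}$ and using convexity, we get
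\[
\Delta_P(E)+[-1,1]^d\subseteq\Delta_P(E+A).
\]
Thus a lattice point at distance at most $1/2$ from $\Delta_P(E)$ is interior to $\Delta_P(E+A)$. By Lemma~\ref{lem:lattice}, it is the value of an element of $H^0(K_X+E+A)\subseteq H^0(E+B)$.
\end{proof}

\subsection{Proof of the estimates in Theorem~\ref{thm:lip}}\label{sec:prooflip}
We work in one chart, and take $N$ as in Lemma~\ref{lem:growth} for a space $W$ with $H_m\subseteq W^m$. Choose $m_0\geq1$ and a nonzero $g\in H^0(m_0E-B)$. Let $u\in\Delta_P$ and $m>m_0$. Proposition~\ref{prop:uniform}, applied to $(m-m_0)E$, gives $f\in H^0((m-m_0)E+B)$ with $|v_P(f)-(m-m_0)u|\leq1/2$. Then $fg\in H_m$ and
\[
|v_P(fg)-mu|\leq\tfrac12+|v_P(g)|+m_0N.
\]
The right hand side is bounded by a constant $C_1$ independent of $P$. Therefore
\begin{equation}\label{eq:rate}
\dH\Bigl(\Delta_P,\ \tfrac1m\,v_P\bigl(H_m\setminus\{0\}\bigr)\Bigr)\leq\frac{C_1}m .
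\end{equation}
Together with~\eqref{eq:image}, this proves (1).

Let now $P\neq Q$, and let $m\geq0$ be the largest integer with $Nm<R(P,Q)$. If $m>m_0$, then $v_P$ and $v_Q$ agree on $H_m$ by Lemma~\ref{lem:growth}. So~\eqref{eq:rate} gives
\[
\dH(\Delta_P,\Delta_Q)\leq \frac{2C_1}m\leq\frac{4NC_1}{R(P,Q)}.
\]
If $m\le m_0$, then $R(P,Q)\leq N(m_0+1)$, while $\dH(\Delta_P,\Delta_Q)\leq2N$. In both cases, for a suitable constant $C_2$,
\begin{equation}\label{eq:liporders}
\dH(\Delta_P,\Delta_Q)\leq \frac{C_2}{R(P,Q)} .
\end{equation}

Finally, let $\nu=\nu_\alpha$ and $\nu'=\nu_{\alpha'}$. Define $P$ by comparing vectors first by $\alpha$, then by $\alpha'$, and then lexicographically. Define $Q$ in the same way, with $\alpha$ and $\alpha'$ exchanged. These are monomial orders refining $\alpha$ and $\alpha'$, respectively. They agree on $\gamma$ unless $\alpha(\gamma)$ and $\alpha'(\gamma)$ are nonzero and of opposite signs. Thus $R(P,Q)=R(\nu,\nu')$. By~\eqref{eq:image} and~\eqref{eq:liporders},
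\begin{align*}
\dH(\Delta_\nu,\Delta_{\nu'})&\leq \dH\bigl(\alpha(\Delta_P),\alpha(\Delta_Q)\bigr)+\dH\bigl(\alpha(\Delta_Q),\alpha'(\Delta_Q)\bigr)\\
&\leq\frac{C_2\|\nu\|}{R(\nu,\nu')}+N\|\nu-\nu'\| .
\end{align*}
This proves (2). \qed

\begin{remark}\label{rem:topology}
In $\TC^{k-1}\sigma$, we have $\nu'\to\nu$ if and only if $\|\nu-\nu'\|\to0$ and $R(\nu,\nu')\to\infty$. Indeed, if $\nu(z^\gamma)\succ0\succ\nu'(z^\gamma)$, then $\nu(1+z^\gamma)=0$ and $\nu'(1+z^\gamma)=\nu'(z^\gamma)$. For fixed $\gamma$, this is impossible once $\nu'$ is close to $\nu$, as in the Topology-Mixing Lemma of~\cite{AI}. Conversely, fix $f\in K^*$ and take $P,Q$ as above. If $R(\nu,\nu')$ is large, then $v_P(f)=v_Q(f)$, and so $|\nu(f)-\nu'(f)|=O(\|\nu-\nu'\|)$.
\end{remark}

\subsection{Optimality}
We now prove the last assertion of Theorem~\ref{thm:lip}. Let $X=Y=\PP^1\times\PP^1$, with affine coordinates $u,w$. Let $E$ be twice the sum of the two rulings at infinity. Then $H_m$ is the space of polynomials of bidegree at most $(2m,2m)$. Set
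\[
z_1=w-u-u^2,\qquad z_2=u.
\]
The curves $D_1,D_2$ defined by these equations are smooth and meet transversally in a single point, the origin. We take $D=D_1+D_2$.

For the identity weight, the body is two-dimensional, while the approximating set in (1) lies in $\frac1m\Z^2$. Their distance is thus at least $1/(2m)$ for large $m$.

For (2), fix $n\geq1$ and $\eps>0$, and let $\nu,\nu'$ be the valuations with weights
\[
\alpha(\gamma)=(0,\gamma_1),\qquad \alpha'(\gamma)=\bigl(\eps(2n\gamma_1+\gamma_2),\ \gamma_1\bigr).
\]
We have $\|\nu\|=1$, $\|\nu-\nu'\|=(2n+1)\eps$ and $R(\nu,\nu')=2n+1$. Since $z_1$ has degree two in $u$, a nonzero element of $H_m$ vanishes to order at most $m$ along $D_1$. Hence $\Delta_\nu\subseteq\{0\}\times[0,1]$.

Let $c_n=u^{2n+1}+z_1b_n$ be the remainder of $u^{2n+1}$ on division by $z_1$, as polynomials in $u$. If $u$ and $w$ are given degrees one and two, the division does not raise the degree. So $c_n$ has bidegree at most $(1,n)$. Setting $w=0$ gives $c_n(u,0)=u$, because $u^{2n+1}\equiv u$ modulo $u^2+u$. Comparing the coefficients of $u$, we find $b_n(0,0)=-1$. Therefore $\nu'(c_n)=\nu'(z_1)=(2n\eps,1)$.

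The polynomial $z_1^{2n-2}c_n^2$ belongs to $H_{2n-1}$, and the second coordinate of its value under $\nu'$ is $2n$. We conclude that
\[
\dH(\Delta_\nu,\Delta_{\nu'})\geq\frac{2n}{2n-1}-1>\frac1{R(\nu,\nu')} .
\]
As $n$ is arbitrary and $\eps$ can be taken arbitrarily small, the term $1/R$ cannot be replaced by $o(1/R)$. \qed

\subsection{Varying the line bundle}
Assume in this subsection that $X=Y$ is smooth. Choose divisors $E_1,\dots,E_\rho$ which avoid the points $y_\sigma$ and whose classes form a basis of $N^1(X)_\R$. We use this basis to identify $N^1(X)_\R$ with $\R^\rho$, and write $E_a=\sum a_iE_i$ for $a\in\Z^\rho$.

The map $a\mapsto\Delta_P(E_a)$ on big integral classes extends to a continuous and homogeneous map $\xi\mapsto\Delta_P(\xi)$ on the big cone, with $\Delta_P(\xi)+\Delta_P(\xi')\subseteq\Delta_P(\xi+\xi')$; see~\cite[\S4]{LM} and~\cite[\S4]{Bou}. Formula~\eqref{eq:image} then defines $\Delta_\nu(\xi)$ for every $\nu$ in the skeleton. By density of the rational classes, it does not depend on the chart or on the refinement.

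\begin{thm}\label{thm:joint}
The map $(\xi,\nu)\mapsto\Delta_\nu(\xi)$ is continuous on the product of the big cone and $\TC^{k-1}\Sigma(D)$. For every compact subset $\Omega$ of the big cone, there is a constant $C$ such that
\[
\dH\bigl(\Delta_\nu(\xi),\Delta_{\nu'}(\xi')\bigr)\leq C\Bigl(\|\nu-\nu'\|+\frac{\|\nu\|}{R(\nu,\nu')}+\|\nu\|\,|\xi-\xi'|\Bigr)
\]
for all $\xi,\xi'\in\Omega$, all cones $\sigma$ and all $\nu,\nu'\in\TC^{k-1}\sigma$.
\end{thm}

\begin{proof}
Choose an ample divisor $A_0$ whose section ring is generated by $W=H^0(A_0)$, with $A_0\geq\sum\pm E_i$ for all choices of signs. Then $H^0(E_a)\subseteq W^{|a|}$ for $a\neq0$. By Lemma~\ref{lem:growth}, $\Delta_P(\xi)$ lies in the ball of radius $N|\xi|$.

For a linear form $\lambda$ of norm one, the function $\xi\mapsto\max\lambda(\Delta_P(\xi))$ is concave, and locally bounded independently of $P$ and $\lambda$. Hence $\xi\mapsto\Delta_P(\xi)$ is Lipschitz on a compact neighborhood of $\Omega$, uniformly in $P$. Combined with Theorem~\ref{thm:cont} for rational classes and with~\eqref{eq:norm}, this gives joint continuity.

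It remains to prove~\eqref{eq:liporders} for the bodies $\Delta_P(\xi)$, uniformly in $\xi\in\Omega$. The estimate then follows as in Section~\ref{sec:prooflip}. Fix $b\in\Z^\rho$ and a nonzero $g\in H^0(E_b-B)$. For $m$ large, let $a$ be a lattice point nearest to $m\xi$. The distances
\[
\dH\bigl(m\Delta_P(\xi),\Delta_P(E_a)\bigr)\qquad\text{and}\qquad \dH\bigl(m\Delta_Q(\xi),\Delta_Q(E_{a+b})\bigr)
\]
are bounded independently of $m,\xi,P,Q$. By Proposition~\ref{prop:uniform} and multiplication by $g$, every point of $\Delta_P(E_a)$ is at bounded distance from $v_P(H^0(E_{a+b})\setminus\{0\})$. If $R(P,Q)>N|a+b|$, this set lies in $\Delta_Q(E_{a+b})$, by Lemma~\ref{lem:growth}.

Since $|a+b|=O(m)$, we can take $m$ proportional to $R(P,Q)$ when the latter is large. Every point of $\Delta_P(\xi)$ is then within $O(1/R(P,Q))$ of $\Delta_Q(\xi)$, and we conclude by symmetry. For bounded $R(P,Q)$, the estimate follows from the boundedness of the bodies.
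\end{proof}

\section{The locus of continuity}\label{sec:locus}

This section proves Theorem~\ref{thm:locus}. We consider the series $H_m=H^0(mE)$ of a big divisor $E$. Every element of $K^*$ is a quotient of two elements of some $H_m$. Consequently,
\begin{equation}\label{eq:dim}
\dim\Delta_\nu=\dim_\R\operatorname{span}_\R\nu(K^*),
\end{equation}
and this is at most $\min\{k,d\}$ by Abhyankar's inequality.

\subsection{Adapted alterations}\label{sec:adapted}
A valuation $\nu\in X^{\bir,k}$ extends to any finite extension of $K$. The value group of an extension lies in the divisible hull of $\nu(K^*)$, so the extension again takes values in $\R^k$, and its values span the same real subspace. The series $H_\bullet$ is also a graded linear series in the larger field, and extending $\nu$ does not change its body.

Let $f_1,\dots,f_n\in K^*$. We call $(Y,D)$ \emph{adapted} to these functions if $Y$ is smooth and projective, is equipped with an alteration $\pi\colon Y\to X$, and $D$ is an SNC divisor containing the zeros and poles of the $f_i$ on $Y$. By de Jong's theorem~\cite[Theorem~4.1]{dJ}, adapted pairs exist and can be chosen to dominate any given projective alteration. In characteristic zero, Hironaka's theorem gives adapted pairs with $\pi$ birational.

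Let $(Y,D)$ be adapted and let $\tilde\nu\in Y^{\bir,k}$. Denote by $r$ the number of components of $D$ which contain the center of $\tilde\nu$. Choose a closed point $y$ in the closure of the center which lies on no other component. Choose a chart $(y,z)$ in which $z_1,\dots,z_r$ are equations of these components. Then
\begin{equation}\label{eq:monomials}
f_i=u_iz^{a_i},\qquad u_i\in\sO_{Y,y}^\times,\quad a_i\in\Z^r\times\{0\}.
\end{equation}
The \emph{weight attached to $\tilde\nu$} is given by $\alpha(e_j)=\tilde\nu(z_j)$ for $j\leq r$, and $\alpha(e_j)=0$ for $j>r$. We have $\tilde\nu(f_i)=\alpha(a_i)$, and $\nu_{\alpha'}(f_i)=\alpha'(a_i)$ for every weight $\alpha'$.

\begin{lem}\label{lem:rigid}
If the vectors $\tilde\nu(f_i)$ span a real subspace of dimension $d$, then $\tilde\nu\in\TC^{k-1}\Sigma(D)$.
\end{lem}

\begin{proof}
The hypothesis forces $\alpha$ to be injective. So $r=d$, and the center of $\tilde\nu$ is the point $y$, which is a stratum of $D$. Let $g\in\sO_{Y,y}$ be nonzero, and let $M$ be the set of coordinatewise minimal elements of $\supp g$. By faithful flatness of the completion, we can write $g=\sum_{\beta\in M}c_\beta z^\beta$ with $c_\beta\in\sO_{Y,y}$. Comparing the coefficients of $z^\beta$ shows that each $c_\beta$ is a unit. The terms of this sum have the distinct values $\alpha(\beta)$ under $\tilde\nu$. Hence $\tilde\nu(g)=\nu_\alpha(g)$.
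\end{proof}

\subsection{Degenerate valuations}
\begin{prop}\label{prop:blowup}
If $\dim\Delta_\nu<d$, then every neighborhood of $\nu$ contains valuations whose bodies are compact and have arbitrarily large diameter.
\end{prop}

\begin{proof}
We may assume that the neighborhood is
\[
U=\bigl\{\nu'\bigm| |\nu'(f_i)-\nu(f_i)|<\eps\ \text{ for } i=1,\dots,n\bigr\}.
\]
Choose an adapted pair $(Y,D)$ and an extension $\tilde\nu$ of $\nu$, and keep the notation of Section~\ref{sec:adapted}.

\smallskip\noindent\emph{Step 1: reduction to $r<d$.}
Suppose that $r=d$. By~\eqref{eq:dim}, there is a nonzero $\gamma_0\in\ker\alpha$. Choose a rational vector $\gamma$ close to $\gamma_0$, with the same set $J$ of nonzero coordinates. A row of the matrix of $\alpha$ which vanishes on $J$ is orthogonal to $\gamma$. Any other row can be made orthogonal to $\gamma$ by a small change in one of its nonzero entries indexed by $J$. We obtain a matrix $\alpha'$ close to $\alpha$, with $\alpha'(\gamma)=0$, whose entries have the same signs as those of $\alpha$. In particular, $\alpha'$ is a weight. By~\eqref{eq:monomials}, the restriction $\nu_1$ of $\nu_{\alpha'}$ to $K$ belongs to $U$.

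Rescale $\gamma$ so that it is integral, and set $\phi=z^\gamma$. The definition of $\nu_{\alpha'}$ gives $\nu_{\alpha'}(\phi-c)=0$ for all $c\in\kappa$. Choose an adapted pair $(Y',D')$ dominating the graph of $\phi\colon Y\dashrightarrow\PP^1$, and extend $\nu_{\alpha'}$ to $K(Y')$. At each closed point of $Y'$, either $1/\phi$ or some $\phi-c$ lies in the maximal ideal. The center of the extension is therefore not closed, so it lies on fewer than $d$ components of $D'$.

We have thus found in all cases an adapted pair, and a valuation on it with $r<d$ whose restriction $\nu_1$ belongs to $U$. We now apply the notation of Section~\ref{sec:adapted} to this valuation.

\smallskip\noindent\emph{Step 2: a large transverse weight.}
For $\lambda>0$, let $\mu_\lambda$ be the valuation whose weight agrees with $\alpha$ on $e_1,\dots,e_{d-1}$ and sends $e_d$ to $(\lambda,0,\dots,0)$. Since $r<d$, formula~\eqref{eq:monomials} gives $\mu_\lambda(f_i)=\nu_1(f_i)$. So the restriction of $\mu_\lambda$ to $K$ belongs to $U$. Its body is compact by~\eqref{eq:image}.

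Let $Z$ be the prime divisor through $y$ defined by $z_d$. As $\dim\pi(Z)<d$, there is a nonzero $g\in\sO_{X,\pi(y)}$ which vanishes on $\pi(Z)$. Then $z_d$ divides $g$ in $\sO_{Y,y}$, so the first coordinate of $\mu_\lambda(g)$ is at least $\lambda$. Write $g=g_1/g_2$ with $g_1,g_2\in H_m$, where $m$ does not depend on $\lambda$. The points $\mu_\lambda(g_1)/m$ and $\mu_\lambda(g_2)/m$ lie in the body of $\mu_\lambda$, and their distance is at least $\lambda/m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:locus}}
Assume (1). By~\eqref{eq:dim}, there are $f_1,\dots,f_d\in K^*$ whose values under $\nu$ are linearly independent over $\R$. This remains true on an open neighborhood $U$ of $\nu$, which shows that (1) is an open condition. Lemma~\ref{lem:rigid}, applied to a pair adapted to $f_1,\dots,f_d$, gives (2). In characteristic zero this pair can be taken birational.

Assume (2). Each parameter $z$ of the charts chosen on $Y$ satisfies a nontrivial equation $\sum_j c_jz^j=0$ with $c_j\in K$. For any extension $\tilde\nu'$ of $\nu'\in U$, two of its nonzero terms have the same value. Therefore
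\[
|\tilde\nu'(z)|\leq2\max_{c_j\neq0}|\nu'(c_j)| .
\]
By~\eqref{eq:norm}, we can shrink $U$ so that $\|\tilde\nu'\|$ is bounded for all extensions of all $\nu'\in U$. Then (4) follows from~\eqref{eq:image}. Next, apply Theorem~\ref{thm:finite} on $(Y,D)$ to the series $H_\bullet$. The functions it provides belong to $K$. So the map $\nu'\mapsto\Delta_{\nu'}$ is a uniform limit on $U$ of continuous maps, and (3) holds.

If (1) fails, Proposition~\ref{prop:blowup} shows that (4) fails. It also shows that $\dH(\Delta_\nu,\Delta_{\nu'})$ is unbounded on every neighborhood of $\nu$, whether or not $\Delta_\nu$ is bounded. So (3) fails as well, and the four conditions are equivalent.

Condition (1) never holds if $k<d$. Suppose that $k\geq d$, and consider a basic neighborhood of an arbitrary valuation, defined by functions $f_1,\dots,f_n$. Take an adapted pair, and the weight $\alpha$ attached to an extension of this valuation. The first row of $\alpha$ is nonnegative. Hence there are injective weights $\alpha'$, with positive first row, arbitrarily close to $\alpha$. By~\eqref{eq:monomials}, the restriction of $\nu_{\alpha'}$ to $K$ lies in the given neighborhood. It satisfies (1) by~\eqref{eq:dim}. This proves density. \qed

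\end{document}
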